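\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\vp}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\trivert#1{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[Quotients of $\ell_p(\ell_2)$ in $L_p$]{On quotients of $\ell_p(\ell_2)$ which embed into $L_p$}
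\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03; Secondary 46B09, 46E30}

\begin{document}

\begin{abstract}
We prove that for every even integer $p\ge8$ there is a subspace of $L_p$ which is a quotient of $\ell_p(\ell_2)$ but does not embed into $\ell_p(\ell_2)$. This answers a question of Haydon, Odell and Schlumprecht in the negative, and shows that the theorem of Johnson and Odell on quotients of $\ell_p\oplus\ell_2$ does not extend to $\ell_p(\ell_2)$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Let $2<p<\infty$, and let $\ell_p(\ell_2)$ denote the $\ell_p$-sum of countably many copies of $\ell_2$. Apart from $\ell_2$, the smallest classical subspaces of $L_p$ are $\ell_p$, $\ell_p\oplus\ell_2$ and $\ell_p(\ell_2)$. A subspace of $L_p$ which is a quotient of $\ell_p$ does not contain $\ell_2$, and so it embeds into $\ell_p$ by \cite{JO1}. Johnson and Odell \cite{JO2} proved that a subspace of $L_p$ which is a quotient of a subspace of $\ell_p\oplus\ell_2$ embeds into $\ell_p\oplus\ell_2$. Haydon, Odell and Schlumprecht \cite{HOS} gave a shorter proof, and showed that every subspace of $L_p$ either embeds into $\ell_p\oplus\ell_2$ or contains $\ell_p(\ell_2)$. In their concluding remarks they ask about the next step.
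\begin{quote}
If $X\subseteq L_p$, $2<p<\infty$, is a quotient of $\ell_p(\ell_2)$, does $X$ embed into $\ell_p(\ell_2)$?
\end{quote}
We show (Theorem~\ref{T:main}) that the answer is negative for every even integer $p\ge8$. The example has an unconditional finite-dimensional decomposition. Our proof does not cover the remaining values of $p$.

The space is obtained by iterating a finite-dimensional construction along a tree. Each step replaces a Hilbert space by a space of vector-valued functions whose modulus is constant except for narrow peaks. The step increases the quotient constant by a factor $1+O(\vp)$. It also forces any embedding into $\ell_p(\ell_2)$ to put mass $A\vp$ on new coordinates, where $A$ is as large as we wish. After $1/\vp$ steps the first quantity is still bounded and the second is not.

Section~\ref{S:2} constructs a family of operators from Hilbert space into $L_p$ which admits an approximate functional calculus. Section~\ref{S:3} uses them to build the finite-dimensional spaces (Theorem~\ref{T:block}). The iteration and the main results are in Section~\ref{S:4}.

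Several ingredients come from earlier work. The kernels in Theorem~\ref{T:block} are versions of Rosenthal's space $X_p$ \cite{Ro}, and iterated independent sums go back to \cite{BRS}. The uncomplemented subspace behind our lower estimate is spanned by a $\Lambda(4)$-set of the kind introduced by Rudin \cite{Ru}. Random matrices were used to produce uncomplemented subspaces of $L_p$ in \cite{BDGJN}. To control an arbitrary embedding we use the product test of Harrow and Montanaro \cite{HM}.

We now fix the notation and list the results we shall quote. From here on $p=2r$, where $r\ge4$ is an integer, and $\frac1p+\frac1q=1$. Scalars are complex until Theorem~\ref{T:main}. The letters $c,C$ denote positive constants depending only on $p$. Hilbert norms are written $|\cdot|$, and $\bg$ is a standard Gaussian vector in the Hilbert space at hand.

If $X\subset L_p(\Omega;\cH)$ and $\cK$ is a Hilbert space, then $X\otimes\cK$ denotes the closure of the algebraic tensor product in $L_p(\Omega;\cH\otimes\cK)$. We write $T$ also for $T\otimes I_\cK$. A statement holds \emph{with coefficients} if it holds after tensoring with every $\cK$, with the same constants. By Minkowski's inequality, any norm bound for an operator from a Hilbert space into $L_p$ holds with coefficients.

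We use Wick's formula and hypercontractivity for Gaussian polynomials \cite{Ja}, Hoeffding's inequality and Gaussian concentration \cite{BLM}, and the following four inequalities.
\begin{enumerate}
\item[(R)] \cite{Ro} For independent $f_i\ge0$ we have $\E(\sum f_i)^r\le C\sum\E f_i^r+C(\sum\E f_i)^r$.
\item[(C)] (Chevet; see \cite{LT}) Let $\iota:\C^\ell\to H$ have independent complex Gaussian entries of variance $1/\ell$, and let $\trivert{\cdot}\le a|\cdot|$ be a seminorm on $H$. Then $\E\sup_{|x|\le1}\trivert{\iota x}\le C(a+\ell^{-1/2}\E\trivert{\bg})$.
\item[(T)] (Talagrand; see \cite{BLM}) Let $X_1,\dots,X_M$ be independent copies of a centred Hilbert space valued variable $X$ with $|X|\le B$, and put $\sigma^2=\sup_{|f|\le1}\E|\ip Xf|^2$. With probability at least $1-e^{-u}$,
\[
\Big|\sum X_k\Big|\le C\big((M\E|X|^2)^{1/2}+\sigma\sqrt{Mu}+Bu\big).
\]
\item[(M)] \cite{Tr} If $u_1,\dots,u_M$ are independent unit vectors in $\C^D$ with $\E u_ku_k^*=I/D$, then for $x\ge1$ we have $\PP(\|\sum u_ku_k^*\|\ge xM/D)\le D(e^{x-1}x^{-x})^{M/D}$.
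\end{enumerate}

Let $\Sym^d$ be the space of symmetric tensors in $(\C^m)^{\otimes d}$. By grouping the $r$ copies of each factor we regard $(\Sym^{rd})^{\otimes u}$ as a subspace of $((\Sym^d)^{\otimes u})^{\otimes r}$.

\begin{prop}\label{P:HM}
There is an absolute constant $c_0>0$ with the following property. Let $f\in(\Sym^d)^{\otimes u}$, and let $\Pi$ be the orthogonal projection onto $(\Sym^{rd})^{\otimes u}$. If $|\Pi f^{\otimes r}|^2\ge(1-c_0)|f|^p$, then there are unit vectors $a_1,\dots,a_u\in\C^m$ with $|\ip f{a_1^{\otimes d}\otimes\dots\otimes a_u^{\otimes d}}|\ge\frac34|f|$.
\end{prop}

\begin{proof}
Let $|f|=1$ and regard $f$ as an element of $(\C^m)^{\otimes du}$. Let $\Pi_2$ project onto the elements of the tensor square which are invariant under interchanging the two copies of any one factor $\C^m$. By \cite[Theorem 1]{HM},
\[
|\Pi_2(f\otimes f)|^2\le1-\tfrac{11}{512}\big(1-\max|\ip f\phi|^2\big),
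\]
the maximum being over elementary unit tensors $\phi$. Since $\Pi\le\Pi_2\otimes I$, we obtain $\phi$ with $|\ip f\phi|\ge\frac34$ if $c_0$ is small. A symmetric multilinear form on Hilbert space attains its norm on the diagonal \cite{Ba}. Applying this to the $u$ factors in turn gives the result.
\end{proof}

\section{The operators $R_P$}\label{S:2}

Fix $d\ge8$. Up to the end of Lemma~\ref{L:noise}, asymptotic notation refers to $m\to\infty$, and the implied constants may depend on $d$.

Put $H_0=\Sym^d$, $n=\dim H_0$ and $\rho=(\dim\Sym^{rd})^{1/p}$. The unit sphere $\Sp$ of $\C^m$ carries its uniform measure, and $v_\theta=\theta^{\otimes d}$ for $\theta\in\Sp$. Let $\Pi_0$ be the projection of $H_0^{\otimes r}$ onto $\Sym^{rd}$. By Schur's lemma we have, with coefficients,
\begin{equation}\label{E:schur}
\int_\Sp|\ip f{v_\theta}|^p\,d\theta=\rho^{-p}|\Pi_0f^{\otimes r}|^2\qquad(f\in H_0).
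\end{equation}

Let $\omega$ be a standard complex Gaussian vector in $\C^m$, and put $\omega_\theta=\sum\theta_i\omega_i$. Define $R_0:H_0\to L_p$ by $R_0v_\theta=((rd)!)^{-1/p}\omega_\theta^d$. For operators $T_1,\dots,T_l$ from a Hilbert space into a function space, let $[T_1,\dots,T_l]$ be the \emph{product map}
\[
h_1\otimes\dots\otimes h_l\mapsto T_1h_1\cdots T_lh_l\in L_2
\]
on the Hilbert tensor product. The product map $\cV_0$ of $r$ copies of $R_0$ is a partial isometry with initial projection $\Pi_0$. Hence $\|R_0\|=\|R_0v_\theta\|_p=1$, while
\[
\|R_0h\|_2=\eta|h|,\qquad\text{where }\eta=(d!)^{1/2}((rd)!)^{-1/p}\le2^{-d/p}.
\]
We write $T(\omega)$ for the functional $h\mapsto Th(\omega)$. Since $|R_0(\omega)|=((rd)!)^{-1/p}|\omega|^d$,
\begin{equation}\label{E:R0}
\E|R_0(\omega)|^p=\rho^p,\qquad\E\big(|R_0(\omega)|/\rho\big)^s=1+O(1/m)\quad\text{for each real }s.
\end{equation}
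Also $\rho/\sqrt n\to\eta$.

Let $\zeta$ be a standard complex Gaussian variable, and let $H_{a,b}(\zeta)$ be the Wick product of $a$ copies of $\zeta$ and $b$ copies of $\bar\zeta$. Expand
\[
y(\zeta)=((rd)!)^{-1/q}\zeta^{rd}\bar\zeta^{(r-1)d}=\sum_{j=0}^{(r-1)d}y_jH_{d+j,j}(\zeta),\qquad Y=\|y\|_2 .
\]
The $y_j$ are positive, and $\|y_jH_{d+j,j}\|_2^2$ is proportional to $[(d+j)!\,j!\,((r-1)d-j)!^2]^{-1}$. Because $r\ge4$, this grows by a factor at least $3/2$ from $j$ to $j+1$ when $j\le d$. So the part $y^+$ of the sum with $j>d$ satisfies $\|y^+\|_2^2\ge Y^2/3$. Put $\psi=y^+/\|y^+\|_2^2$. Then $\E\psi\bar y=1$ and $\|\psi\|_2^2\le3/Y^2$. Finally, let
\[
M=\lceil m^{1/8}n\rceil,\qquad\alpha=\frac{\sqrt{M/n}}Y,\qquad t=\lceil d^2\alpha^2\rceil,\qquad\kappa=\frac{\sqrt M}{Y\rho\sqrt t}.
\]
Thus $\alpha\asymp m^{1/16}$, $t\asymp m^{1/8}$ and $\kappa\to1/(d\eta)$.

Fix a $1/m$-net $\cA$ in $\Sp$ with at most $(3m)^{2m}$ points. For $a\in\cA$ let $y_a(\theta)=s|s|^{p-2}$, where $s=\rho\ip{v_a}{v_\theta}$. By \eqref{E:schur} and invariance under the stabilizer of $a$,
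\begin{equation}\label{E:ya}
\|y_a\|_q=1,\qquad\int y_a(\theta)v_\theta\,d\theta=v_a/\rho .
\end{equation}
As $m\to\infty$ the moments of $y_a$ converge to those of $y$. The first lemma gives a finite sample on which \eqref{E:ya} nearly holds.

\begin{lem}\label{L:sample}
For large $m$ there are $\theta_1,\dots,\theta_M\in\Sp$ with the following properties, where $F_u=\sum_k\theta_k^{\otimes u}(\theta_k^{\otimes u})^*$.
\begin{enumerate}
\item[a)] $|\ip{\theta_k}{\theta_l}|\le\mu:=m^{-1/2}\log m$ for $k\ne l$.
\item[b)] $\|F_d\|\le2M/n$, and $\|F_u\|=O(m^{(d+1/8-u)_+}\log m)$ for $u\ge0$. For $u>2d$ we have $\|F_u\|\le1+o(1)$.
\item[c)] For each $a\in\cA$ there are scalars $\hat y_a(k)$ and a vector $e_a\perp v_a$ such that
\[
\frac1M\sum_k|\hat y_a(k)|^q\le1+O(1/m),\qquad\frac1M\sum_k\hat y_a(k)v_{\theta_k}=\frac{v_a+e_a}\rho,\qquad|e_a|\le\frac C{\kappa\sqrt t}.
\]
\end{enumerate}
\end{lem}

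\begin{proof}
Choose the $\theta_k$ independently and uniformly. Then a) holds with probability $1-o(1)$, since $\PP(|\ip{\theta_1}{\theta_2}|>\mu)=(1-\mu^2)^{m-1}$. For $u\le d+1$ the bounds in b) follow from (M), and $\|F_u\|$ decreases with $u$. For $u>2d$ the norm of the Gram matrix is at most $1+M\mu^{2d+1}=1+o(1)$.

For c) put $y'=y_a1_{\{|y_a|\le m\}}$. Then $\E|y'|^q=1-O(m^{-2})$. By Hoeffding's inequality, $\frac1M\sum|y'(\theta_k)|^q=1+O(1/m)$ outside an event of probability $2e^{-m^2}$. This average equals $\rho$ times the coefficient of $v_a$ in $\frac1M\sum y'(\theta_k)v_{\theta_k}$.

The component $X$ of $y'(\theta)v_\theta$ orthogonal to $v_a$ is centred. It satisfies $|X|\le m$ and $\E|X|^2\le2Y^2$, and its weak variance is at most $m^2/n$. By (T) with $u=m^2$, its sample mean has norm at most $CY/\sqrt M=C/(\rho\kappa\sqrt t)$ outside an event of probability $e^{-m^2}$. Take a union bound over $\cA$, and let $\hat y_a(k)$ be $y'(\theta_k)$ divided by the average above.
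\end{proof}

Fix such a sample and define
\[
A_0h=\sum_{k=1}^M\ip h{v_{\theta_k}}\,\psi(\omega_{\theta_k})\qquad(h\in H_0).
\]

\begin{lem}\label{L:wick}
Suppose that $i$ of the operators $T_1,\dots,T_l$ equal $A_0$, and that the others, at most $r$ in number, equal $R_0$. For large $m$ we have $\|[T_1,\dots,T_l]\|^2\le i!\,(7\alpha^2)^i$. In particular $\|A_0:H_0\to L_{2i}\|\le C_i\alpha$, where $C_i$ depends only on $i$.
\end{lem}

\begin{proof}
A product map of $u\le r$ copies of $R_0$ has norm at most $1$, because $(ud)!\le((rd)!)^{u/r}$. Let $U$ be a unit tensor, and expand $\E|[T_1,\dots,T_l]U|^2$ by Wick's formula. There are $2i$ indices running over the sample, $i$ of them coming with $U$ and $i$ with $\bar U$. Fix which of them coincide, and call a class of coinciding indices a \emph{cluster}. Fix also the Hermite components and the pairing. There are $O(1)$ such choices.

Consider a cluster with common value $k$. Let $a$ and $a'$ count its indices on the two sides. Let $u$ and $u'$ count the legs of $U$ and of $\bar U$ which end up contracted with $\theta_k$. Let $e$ count the pairs joining the cluster to other clusters. All remaining legs of $U$ are contracted with legs of $\bar U$. By Lemma~\ref{L:sample}(a) and the Cauchy--Schwarz inequality over the indices, the corresponding term is at most
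\[
O(1)\prod_{\rm clusters}\big(\|F_u\|\,\|F_{u'}\|\big)^{1/2}\mu^{e/2}.
\]
Up to logarithms, a cluster therefore contributes $m^{\mathcal E}$, where
\[
\mathcal E=\tfrac12(d+\tfrac18-u)_++\tfrac12(d+\tfrac18-u')_+-\tfrac e4 .
\]
We have $u\ge ad$ and $u'\ge a'd$. Each Hermite component of $\psi$ has $d$ more holomorphic than antiholomorphic legs, and counting legs gives $|u-u'|\le e$.

We claim that $\mathcal E<(a+a')/16$ unless $a=a'=1$, $u=u'=d$ and $e=0$. If $a,a'\ge1$, this is immediate. If $a\ge2$ and $a'=0$, then $e\ge(2d-u')_+$, and hence $\mathcal E\le1/16$. If $a=1$ and $a'=0$, the cluster is a single $H_{d+j,j}$ with $j>d$, and it has no internal pairs. Then $e=(d+j-u)+(d+j-u')$ with both summands nonnegative, and hence $\mathcal E\le0$. The other cases are symmetric, and the claim follows.

Since $\alpha\asymp m^{1/16}$, the terms containing a non-exceptional cluster total $o(\alpha^{2i})$. In the remaining terms each $\psi$ is paired only with one $\bar\psi$ having the same index. These terms total at most $i!\,\|\psi\|_2^{2i}\|F_d\|^i\le i!\,(6\alpha^2)^i$.
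\end{proof}

\begin{lem}\label{L:W}
The operator $W=\cV_0^*[A_0,R_0,\dots,R_0]\Pi_0$ on $\Sym^{rd}$ satisfies $0\le W\le1+o(1)$. Moreover $\ip{Wv_\theta^{\otimes r}}{v_\theta^{\otimes r}}\ge1$ for $\theta$ in the sample, while $\int_\Sp\ip{Wv_\theta^{\otimes r}}{v_\theta^{\otimes r}}\,d\theta=o(1)$.
\end{lem}

\begin{proof}
For $a,b\in\Sp$, Wick's formula gives
\[
\ip{Wa^{\otimes rd}}{b^{\otimes rd}}=\sum_{j>d}w_j\sum_k\ip a{\theta_k}^{d+j}\ip{\theta_k}b^{d+j}\ip ab^{(r-1)d-j},
\]
with $w_j\ge0$ and $\sum w_j=\E\psi\bar y=1$. Hence $W=\sum_{j>d}w_j\Pi_0(F_{d+j}\otimes I)\Pi_0$. The assertions now follow from Lemma~\ref{L:sample}(b) and from $M/\dim\Sym^{d+j}\to0$.
\end{proof}

A \emph{block} consists of $t$ copies of $H_0$, with independent Gaussian vectors $\omega^1,\dots,\omega^t$. Define operators $R^{(j)}$ on $H_0^{\otimes t}$, and $\tau$ on $(\Sym^{rd})^{\otimes t}$, by
\[
\Big(R_0+\frac stA_0\Big)^{\otimes t}=\sum_j\frac{s^j}{j!}R^{(j)},\qquad\tau=\frac1t\sum_{i=1}^tW_i,
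\]
where $W_i$ is $W$ acting in the $i$-th factor.

\begin{lem}\label{L:noise}
For large $m$ the function $|R^{(1)}(\cdot)|$ has $L_{2p}$-norm at most $C\kappa\rho^t$, and it is at most $C\kappa\rho^t$ with probability $1-o(1)$. The same holds for $|R^{(0)}(\cdot)|$ with the bound $2\rho^t$.
\end{lem}

\begin{proof}
By \eqref{E:R0} and $t=o(m)$, $|R^{(0)}(\cdot)|/\rho^t\to1$ in every $L_s$. Put
\[
a_i=\frac{|A_0(\omega^i)|}{|R_0(\omega^i)|},\qquad\lambda_i=\frac{|\ip{A_0(\omega^i)}{R_0(\omega^i)}|}{|R_0(\omega^i)|^2}.
\]
Expanding the square gives
\[
|R^{(1)}|\le|R^{(0)}|\Big(\frac1t\Big(\sum a_i^2\Big)^{1/2}+\frac1t\sum\lambda_i\Big).
\]
By Lemma~\ref{L:wick} and Minkowski's inequality, $\|a_i\|_{4p}\le C\alpha\sqrt n/\rho=C\kappa\sqrt t$.

Up to conjugation and a constant factor, the inner product in $\lambda_i$ is $\sum_k\psi(\omega_{\theta_k})\bar\omega_{\theta_k}^d$. Its terms are centred and have pairwise covariances $O(\mu)$. So its $L_2$-norm is $O(\sqrt M+M\sqrt\mu)=o(\rho^2)$. Hypercontractivity gives $\|\lambda_i\|_{4p}=o(1)$. The lemma follows from H\"older's inequality, and from Chebyshev's inequality applied to $\frac1t\sum a_i^2$.
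\end{proof}

For each $d$ we now fix $m$ so large that the preceding lemmas apply, with $i\le8p$ in Lemma~\ref{L:wick}, and that all their $o(1)$ terms are at most $1/d$. We also require $t\ge d$ and $\kappa\ge1/(2d\eta)$, and that $dt/m$ and $t$ times the $O(1/m)$ term in Lemma~\ref{L:sample}(c) are at most $1/d$. \emph{From now on asymptotic notation refers to $d\to\infty$.} In particular $\eta\to0$ and $\kappa\to\infty$.

\begin{defin}
Let $\cB$ be a fixed finite set. Put $H=H_0\otimes\bigotimes_{k\in\cB}H_0^{\otimes t}$, with independent Gaussian vectors in all factors. For a monomial $P=\prod_{k\in\cB}\tau_k^{j_k}$ let
\[
R_P=R_0\otimes\bigotimes_{k\in\cB}R^{(j_k)}:H\to L_p .
\]
Extend the definition linearly to polynomials $P$, and write $R$ for $R_1$. Let $\cV$ and $\Pi$ be the corresponding tensor powers of $\cV_0$ and $\Pi_0$. We write $P(\tau)$ for the result of substituting the commuting operators $\tau$ of the blocks.
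\end{defin}

\begin{prop}\label{P:calc}
Let $P_1,P_2,\dots$ be fixed polynomials.
\begin{enumerate}
\item[a)] $\|[R_{P_1},\dots,R_{P_r}]-\cV(P_1\cdots P_r)(\tau)\Pi\|\to0$.
\item[b)] If $P_1,\dots,P_u$ are real and $\sum|P_i|\le1$ on $[0,1]^\cB$, then for large $d$ we have, with coefficients,
\[
\Big\|\sum_iR_{P_i}z_i\Big\|_p\le2\Big(\sum_i|z_i|^p\Big)^{1/p}\qquad(z_i\in H).
\]
\end{enumerate}
\end{prop}

\begin{proof}
a) It is enough to treat monomials in one block. For $|s_i|\le1$ let $B$ be the product map of the $r$ operators $R_0+s_iA_0/t$, and put $s=\sum s_i$. By Lemma~\ref{L:wick} and the symmetry of $\Sym^{rd}$,
\[
\|B-\cV_0\|\le\frac C{d\sqrt t},\qquad\Big\|\cV_0^*B\Pi_0-\Pi_0-\frac stW\Big\|\le\frac C{d^2t}.
\]
Let $\Pi_0'=\cV_0\cV_0^*$. Write $B(\Pi_0+d(1-\Pi_0))$ as a $2\times2$ matrix with respect to $\Pi_0$ and $\Pi_0'$. One entry has norm at most $1+C/t$, and the other three have norm at most $C/\sqrt t$. So this operator has norm at most $1+C/t$, and its $t$-th tensor power has norm at most $C$. It follows that $\|B^{\otimes t}(1-\Pi_0^{\otimes t})\|\le C/d$. In the same way $\|(1-\Pi_0'^{\otimes t})B^{\otimes t}\|\le C/d$. Therefore
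\[
B^{\otimes t}=(\Pi_0'B\Pi_0)^{\otimes t}+o(1)=\cV_0^{\otimes t}e^{s\tau}\Pi_0^{\otimes t}+o(1),
\]
uniformly on the polydisc. Differentiate at $0$, using Cauchy's estimates.

b) Choose real polynomials $u_i$ with $u_i^{p-1}$ uniformly close to $P_i$ on the cube. Then $\sum u_i^p\le1$ there, up to a small error. Assume that $\sum|z_i|^p=1$, and put
\begin{gather*}
f=\sum_lR_{P_l}z_l,\qquad f_i=\sum_lR_{u_iP_l}z_l,\\
\Phi_i=\sum_{i_2,\dots,i_r}(P_{i_2}\cdots P_{i_r})(\tau)\Pi(z_i\otimes z_{i_2}\otimes\dots\otimes z_{i_r}),\qquad\Phi=\sum_iP_i(\tau)\Phi_i .
\end{gather*}
By a), the functions $f^{\otimes r}$, $f_i^{\otimes r}$ and $Rz_i\otimes f_i^{\otimes(r-1)}$ are within $o(1)$ in $L_2$ of $\cV\Phi$, $\cV u_i(\tau)^r\Phi$ and $\cV u_i(\tau)^{r-1}\Phi_i$, respectively. The spectrum of each $\tau$ lies in $[0,1+o(1)]$. So, up to errors which can be made arbitrarily small,
\begin{align*}
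\|f\|_p^p=|\Phi|^2&=\sum_i\ip{u_i(\tau)^{r-1}\Phi_i}{u_i(\tau)^r\Phi}\le\sum_i|z_i|\,\|f_i\|_p^{p-1}\\
&\le\Big(\sum_i\|f_i\|_p^p\Big)^{1/q}=\Big\langle\sum_iu_i(\tau)^p\Phi,\Phi\Big\rangle^{1/q}\le|\Phi|^{2/q}.
\end{align*}
This proves b).
\end{proof}

\section{Extensions of Hilbert space}\label{S:3}

Let $\mathbb F$ be a finite field of characteristic $2$, and let $\Gamma=\mathbb F^2$ with its uniform measure. We identify $\Gamma$ with its dual group and denote the characters by $\chi_\lambda$. Put
\[
\Lambda=\{(x,x^3):x\in\mathbb F\},\qquad K=|\Lambda|^{1/2}|\Gamma|^{-1/p}=|\Lambda|^{1/2-2/p},\qquad V=\ell_2(\Lambda).
\]
Define $Q_1:L_p(\Gamma)\to V$ by $Q_1z=(\hat z(\lambda))_{\lambda\in\Lambda}$. For $v\in V$ put $\check v=\sum_{\lambda\in\Lambda}v_\lambda\chi_\lambda$. An unordered pair of distinct elements of $\Lambda$ is determined by its sum. Hence, with coefficients,
\begin{equation}\label{E:sidon}
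\E\big(|\check v|^2-|v|^2\big)^2\le2|v|^4,\qquad\|\check v\|_p\le2K|v|.
\end{equation}
The second bound follows from the first by interpolation between $L_4$ and $L_\infty$.

\begin{defin}
Let $E$ be a finite-dimensional subspace of $L_p(\Omega;\cH)$, and let $\pi$ be an operator from $E$ into a Hilbert space. The \emph{deviation} of $x\in E$ is the function $D(x)=\big||x(\cdot)|-|\pi x|\big|$. For $A\ge1$, an \emph{$A$-form} on $E$ is a finite sum $\Psi=\sum|\varphi|^p$, $\varphi\in E^*$, such that
\[
\Psi(x)\le A\|x\|^p\quad(x\in E),\qquad\Psi(g)\ge A^{-1}\|g\|^p\quad(g\in\ker\pi).
\]
\end{defin}

\begin{thm}\label{T:block}
For every $A\ge1$ there is $c_A>0$ with the following property. Let $K\ge4$ and $\delta_0>0$. There is $\delta\in(0,\delta_0)$ such that for all large $d$ there are an integer $\ell$, a finite probability space $\Omega_d$, a finite-dimensional Hilbert space $\cH_d$, a subspace $E_d\subset L_p(\Omega_d;\cH_d)$ and operators
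\[
S:L_p(\Gamma)\otimes\C^\ell\to E_d,\qquad\pi:E_d\to V\otimes\C^\ell,\qquad\pi S=Q_1,
\]
satisfying a), b) and c) with coefficients, as well as d).
\begin{enumerate}
\item[a)] $\|D(x)\|_2\le\vp_d\|x\|$ for all $x$, where $\vp_d\to0$.
\item[b)] $\|D(Sz)\|_p\le\delta\|z\|$ for all $z$.
\item[c)] There is an operator $\Theta$ from a finite $\ell_p$-sum of Hilbert spaces onto $G_d=\ker\pi$ such that $\Theta$ and a right inverse of $\Theta$ have norm at most $C$.
\item[d)] Every $A$-form $\Psi$ on $E_d$ satisfies $\sup_{\|z\|\le1}\Psi(Sz)\ge c_A(K\delta)^p$.
\end{enumerate}
\end{thm}

The rest of this section is devoted to the proof. We choose an integer $h$ depending only on $p$ and $A$, and then a large number $b_0$. Both are specified in the proof of d). The constants $C_1,C_2,C_3\ge1$ may depend on $p$, $h$ and $\Lambda$, but not on $b_0$ or $d$.

Let $\cN=\Gamma\times\Lambda$ and $N=|\cN|$. For $\lambda\in\Gamma$ put
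\[
B_\lambda=\{(\gamma,\lambda')\in\cN:\chi_\lambda(\gamma)=\chi_{\lambda'}(\gamma)\}.
\]
By orthogonality of characters, $|B_\lambda|=j:=(N+|\Gamma|)/2$ for $\lambda\in\Lambda$, and $|B_\lambda|=N/2<j$ otherwise. For $\xi\in\{\pm1\}^\cN$ write $\xi^\lambda=\prod_{k\in B_\lambda}\xi_k$. This is the product of $-\chi_\lambda(\gamma)\chi_{\lambda'}(\gamma)$ over those $(\gamma,\lambda')$ at which $\xi=-1$. Thus
\begin{equation}\label{E:char}
\xi^\lambda=\pm\chi_\lambda(\gamma_\xi),
\end{equation}
where the sign and $\gamma_\xi\in\Gamma$ do not depend on $\lambda$.

We apply Section~\ref{S:2} with $\cB=\{1,\dots,h\}\times\cN$. Then $H=H_0\otimes H_1\otimes\dots\otimes H_h$, where each $H_i$, $i\ge1$, is a product of $Nt$ copies of $H_0$. Put $\varrho_1=\rho^{Nt}$, $\varrho=\rho\varrho_1^h$ and
\[
P_\lambda=\sum_{i=1}^h\prod_{k\in B_\lambda}(1-2\tau_{i,k}),\qquad R_\lambda=R_{P_\lambda},\qquad S_\gamma=\frac1{|\Gamma|}\sum_\lambda\chi_\lambda(\gamma)R_\lambda .
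\]
By \eqref{E:char}, the sum of the moduli of the polynomials defining the $S_\gamma$ is at most $h$ at the vertices of the cube. These polynomials are affine in each variable, so the bound holds on the whole cube. Proposition~\ref{P:calc} gives, with coefficients,
\begin{equation}\label{E:row}
\Big\|\sum_\gamma S_\gamma z_\gamma\Big\|_p\le2h\Big(\sum_\gamma|z_\gamma|^p\Big)^{1/p},\qquad\|R_\lambda:H\to L_2\|=O(\eta).
\end{equation}
The second bound comes from the first tensor factor $R_0$. By Lemma~\ref{L:noise},
\begin{equation}\label{E:noise}
|R_\lambda(\omega)|\le C_1\kappa^{|B_\lambda|}\varrho\quad\text{in $L_{2p}$-norm, and with probability }1-o(1).
\end{equation}

For $1\le i\le h$ and $\xi\in\{\pm1\}^\cN$, let $\nu_{i,\xi}$ be the following distribution of a tuple $\theta$ of independent points, one for each factor $H_0$ of $H$. In the blocks $(i,k)$ with $\xi_k=-1$ the points are uniform in the sample. All other points are uniform in $\Sp$. For any tuple $\theta$, let $v_\theta$ be the tensor product of the corresponding vectors.

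By Lemma~\ref{L:W}, $v_\theta^{\otimes r}$ is, in mean square, an approximate eigenvector of each $\tau$. The eigenvalue is $1$ in the sampled blocks and $0$ in the others. Proposition~\ref{P:calc}(a) therefore gives
\begin{equation}\label{E:profile}
\E_{\nu_{i,\xi}}\|R_\lambda v_\theta-(\xi^\lambda+h-1)Rv_\theta\|_p^p=o(1),\qquad\|Rv_\theta\|_p\ge\tfrac12 .
\end{equation}
For $\theta_0\in\Sp$ and $\bg$ in $H_1\otimes\dots\otimes H_h$, \eqref{E:R0} gives
\begin{equation}\label{E:gauss}
\E\|R(v_{\theta_0}\otimes\bg)\|_p^p\le C\varrho_1^{hp},\qquad\E\|R(v_{\theta_0}\otimes\bg)\|_2^p\le C\eta^p\varrho_1^{hp}.
\end{equation}
Compose $R$ and the $R_\lambda$ with the conditional expectation onto a sufficiently fine finite algebra. After enlarging $C_1$, the estimates \eqref{E:row}--\eqref{E:gauss} persist. So we may assume that the underlying probability space $\Omega$ is finite.

Let $a\in\cA^{Nt}$. Define $m_\xi(a)\in H_i$ as the tensor product of the vectors $v_{a_l}+e_{a_l}$ in the sampled blocks and $v_{a_l}$ in the others. By \eqref{E:ya} and Lemma~\ref{L:sample}(c), there is a function $y_{a,\xi}$ of the points $\theta^i$ belonging to $H_i$ such that
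\begin{equation}\label{E:cert}
\|y_{a,\xi}\|_{L_q(\nu_{i,\xi})}\le2,\qquad\E_{\nu_{i,\xi}}\big[y_{a,\xi}(\theta^i)v_{\theta^i}\big]=m_\xi(a)/\varrho_1 .
\end{equation}
Since $e_{a_l}\perp v_{a_l}$, the two possible tensors in one block differ in norm by at most $((1+C/(\kappa^2t))^t-1)^{1/2}\le C/\kappa$. Let $\E_\xi$ denote the average over all signs, and put $\Delta_\lambda(a)=\E_\xi[\xi^\lambda m_\xi(a)]$. This vector is a tensor product over the blocks. Hence
\begin{equation}\label{E:Delta}
|m_\xi(a)-v_a|=O(1/\kappa),\qquad|\Delta_\lambda(a)|\le C_1\kappa^{-j}\quad(\lambda\in\Lambda).
\end{equation}

Next we pass to a smaller Hilbert space. Let $\ell=\lceil d(\kappa^j\varrho/b_0)^2\rceil$, and let $\iota:\C^\ell\to H\otimes\C^d$ be a Gaussian matrix as in (C). For $z\in L_p(\Gamma)\otimes\C^\ell$ put
\[
Tz=|\Gamma|^{-1/p}\sum_\lambda R_\lambda\iota\hat z(\lambda)=|\Gamma|^{-1/p}\sum_\gamma S_\gamma\iota z(\gamma)\in L_p(\Omega;\C^d),
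\]
and
\[
\sigma_z(\omega)=\big(\E_\iota|Tz(\omega)|^2\big)^{1/2}=|\Gamma|^{-1/p}\sqrt{d/\ell}\,\Big|\sum_\lambda R_\lambda(\omega)\otimes\hat z(\lambda)\Big|.
\]
Below, $u$ is uniform on the unit sphere of $\C^d$ and independent of $\theta$. For a given $i$, let $w$ be the random tensor formed by $u$ and all the factors of $v_\theta$ outside $H_i$. Thus $v_\theta\otimes u=w\otimes v_{\theta^i}$.

\begin{lem}\label{L:iota}
For large $d$ the matrix $\iota$ can be chosen so that the following hold, a) and b) with coefficients.
\begin{enumerate}
\item[a)] $\big\||Tz|-\sigma_z\big\|_2\le o(1)\|z\|$.
\item[b)] There is $\vp_0>0$, independent of $d$, such that $\|1_\Sigma Tz\|_p\le Ch\|z\|$ whenever $\PP(\Sigma)\le\vp_0$.
\item[c)] For all $i,\xi$ and all $\lambda\notin\Lambda$, with $\theta$ distributed according to $\nu_{i,\xi}$,
\[
\E|\iota^*(v_\theta\otimes u)|^p\le2^p,\qquad\E\|R_\lambda(\iota\iota^*-I)(v_\theta\otimes u)\|_p^p=o(1).
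\]
\item[d)] For all $i$, all $\lambda\in\Lambda$ and all $f\in\C^\ell$,
\[
\Big(\E\max_{a}|\ip{\iota f}{w\otimes\Delta_\lambda(a)}|^p\Big)^{1/p}\le\frac{C_2\varrho_1}{\kappa^j\varrho\sqrt d}\,|f|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We show that each assertion holds with probability at least $0.9$.

a) First suppose there are no coefficients, and fix $z$ of norm one. By \eqref{E:noise}, $\|\sigma_z\|_2=O(1)$. The $d$ coordinates of $Tz(\omega)$ are independent Gaussian variables of equal variance, so the left side has mean $O(d^{-1/2})$. By \eqref{E:row} it is an $O(\eta/\sqrt\ell)$-Lipschitz function of the standardized entries of $\iota$. It therefore exceeds its mean by $\sqrt\eta$ with probability at most $e^{-c'\ell/\eta}$, where $c'>0$ does not depend on $d$. An $\eta$-net of the sphere has $\exp(O(\ell\log(1/\eta)))$ points. A union bound shows that $T$ has norm $O(1)$ into $L_2$, and then gives a) for all $z$.

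It follows that $\int||Tz|^2-\sigma_z^2|\le o(1)\|z\|^2$. This estimate can be summed over an orthonormal basis of the coefficient space, because the $L_p$- and $L_2$-norms on $\Gamma$ are equivalent. Since $(|Tz|-\sigma_z)^2\le||Tz|^2-\sigma_z^2|$, a) holds with coefficients.

b) Let $\mathcal C$ be the set of all $S_\gamma^*y$, where $\gamma\in\Gamma$ and $y$ is in the unit ball of $L_q(\Omega;\C^d)$ with $\PP(y\ne0)\le\vp_0$. The seminorm
\[
\trivert F=\sup_{x\in\mathcal C}\frac{|\ip Fx|}{|x|+1/|\Gamma|}
\]
is at most $|F|$. By H\"older's inequality and \eqref{E:noise},
\[
\E\trivert\bg\le|\Gamma|\,\vp_0^{1/2p}\sum_\gamma\E\|S_\gamma\bg\|_{2p}=O(\vp_0^{1/2p}\sqrt\ell).
\]
For small $\vp_0$, (C) shows that with probability at least $0.9$,
\[
|\iota^*S_\gamma^*y|\le C\big(|S_\gamma^*y|+\|y\|_q/|\Gamma|\big)\qquad\text{whenever }\PP(y\ne0)\le\vp_0 .
\]
To allow coefficients, contract $y$ with a Gaussian vector in the coefficient space and take second moments. Minkowski's inequality applies because $q\le2$. Now take the $\ell_q$-norm over $\gamma$ and use the dual form of \eqref{E:row}. We get $(\sum_\gamma|\iota^*S_\gamma^*y|^q)^{1/q}\le Ch\|y\|_q$, which is the dual form of b).

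c) For a fixed unit vector $v$ we have $|\iota^*v|\to1$ in all moments, and
\[
\iota\iota^*v=|\iota^*v|^2v+\ell^{-1/2}|\iota^*v|\,\bg',
\]
where $\bg'$ is a standard Gaussian vector in $v^\perp$, independent of $\iota^*v$. For $\lambda\notin\Lambda$, \eqref{E:noise} shows that $\ell^{-1/2}\|R_\lambda\bg'\|_p$ has $p$-th moment $O(\kappa^{-p})$. Apply Fubini's theorem and Markov's inequality.

d) Denote the left side by $\trivert{\iota f}$. By \eqref{E:schur}, Minkowski's inequality and \eqref{E:Delta},
\[
\trivert F\le C_1\kappa^{-j}\cdot\frac{\varrho_1}\varrho\cdot\frac C{\sqrt d}\,|F| .
\]
Also $\E\trivert\bg\le CC_1\kappa^{-j}(Nt\log|\cA|)^{1/2}$. Since $b_0(Nt\log|\cA|)^{1/2}\le\varrho_1$ for large $d$, the assertion follows from (C) and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:block}]
Fix $\iota$ as in Lemma~\ref{L:iota}. Let $T'$ be the part of $T$ coming from the frequencies outside $\Lambda$. By \eqref{E:noise} and Lemma~\ref{L:iota}(a), $\|T'z\|_2\le o(1)\|z\|$. Choose an integer $s=s(d)\to\infty$ and put $\beta=s^{1/2-1/p}$. We let $s$ grow so slowly that $\beta\eta\le1$, and that the $o(1)$ bounds obtained so far remain $o(1)$ after multiplication by $\beta^p$.

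Let $\Omega'$ be the set on which the pointwise bounds in \eqref{E:noise} hold for all $\lambda$, and put $b=C_1b_0|\Lambda|^{1/2}$. For $\omega\in\Omega'$ and $v\in V\otimes\C^\ell$ we have $\sigma_{\check v}(\omega)\le b|v|$. So there is an operator $F(\omega)$ on $V\otimes\C^\ell$ with
\[
|F(\omega)v|^2=b^2|v|^2-\sigma_{\check v}(\omega)^2 .
\]
Put $F=0$ off $\Omega'$. Obtain $\Omega_d$ from $\Omega$ by adding an atom of mass $1/d$ and renormalizing. For $v\in V\otimes\C^\ell$ and $g\in L_p(\Omega;\C^d)$, let $(v,g)$ be the function which equals
\[
\big(b^{-1}T\check v+g\big)\oplus b^{-1}Fv\quad\text{on }\Omega,\qquad\beta d^{1/p}g\in L_2(\Omega;\C^d)\quad\text{on the atom}.
\]
Let $E_d$ be the space of these functions, and define
\[
\pi(v,g)=v,\qquad Sz=(Q_1z,\,b^{-1}T'z).
\]
The estimate for a) below shows that $\pi$ is well defined. Note that $\|(0,g)\|^p$ is within a factor $2$ of $\|g\|_p^p+\beta^p\|g\|_2^p$.

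\smallskip\noindent
\emph{Proof of a).} Let $x=(v,g)$. On $\Omega'$ we have $D(x)\le|g|+b^{-1}||T\check v|-\sigma_{\check v}|$. The set $\Omega\setminus\Omega'$ has measure $o(1)$. By Lemma~\ref{L:iota}(a) and \eqref{E:noise}, the $L_2$-norm of $T\check v$ on this set is $o(1)|v|$. Adding the contribution of the atom gives
\begin{equation}\label{E:dev}
\|D(x)\|_2\le o(1)\big(|v|+\beta\|g\|_2\big).
\end{equation}
As $\beta\|g\|_2\le\|x\|$, this implies $|v|\le2\|x\|$, and then a).

\smallskip\noindent
\emph{Proof of b).} Let $\|z\|=1$. By \eqref{E:dev}, $D(Sz)=o(1)$ outside a set of measure $o(1)$. On $\Omega$ we have $D(Sz)\le b^{-1}|Tz|+2$, and the atom contributes $o(1)$ to the $L_p$-norm. So Lemma~\ref{L:iota}(b) gives b) with $\delta=Ch/b$. We have $\delta<\delta_0$ if $b_0$ is large.

\smallskip\noindent
\emph{Proof of c).} This is Rosenthal's argument. Let $(\omega_i,\epsilon_i)_{i\le s}$ be the coordinates on $(\Omega\times\{\pm1\})^s$. For a $\C^d$-valued function $f$ on this space put
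\[
f_i(\omega)=\E[\epsilon_if\mid\omega_i=\omega],\qquad\Theta f=\Big(0,\ s^{-1/q}\sum_if_i\Big).
\]
We have $\sum\|f_i\|_2^2\le\|f\|_2^2$ by Bessel's inequality, and $\sum\|f_i\|_p^p\le\|f\|_p^p$ by interpolation with $L_\infty$. Hence $\|\Theta\|\le2$. The map $(0,g)\mapsto s^{-1/p}\sum\epsilon_ig(\omega_i)$ is a right inverse. Its norm is at most $C$ by the Khintchine--Kahane inequality and (R).

\smallskip\noindent
\emph{Proof of d).} Let $\Psi=\sum|\varphi|^p$ be an $A$-form, and put $K'=b\sup_{\|z\|\le1}\Psi(Sz)^{1/p}$. For a scalar quantity depending on $\varphi$ and on random vectors, let $\|\cdot\|_*$ be the norm $(\sum_\varphi\E|\cdot|^p)^{1/p}$. We identify functionals on Hilbert spaces with vectors.

For each $\varphi$ define $f(x)=\varphi(0,Rx)$ on $H\otimes\C^d$. For $\theta_0$ uniform in $\Sp$, let
\[
f_0=\varrho_1^{-h}f(v_{\theta_0}\otimes u\otimes\,\cdot\,),
\]
a functional on $H_1\otimes\dots\otimes H_h$. Let $\Pi_i$ be the tensor power of $\Pi_0$ belonging to $H_i$, and put $\Pi'=\prod_i\Pi_i$. By \eqref{E:schur} and \eqref{E:profile}, and then by \eqref{E:gauss} and $\beta\eta\le1$,
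\[
\sum_\varphi\E|\Pi'f_0^{\otimes r}|^2\ge c/A,\qquad\sum_\varphi\E|f_0|^p\le CA .
\]
The projections $(1-\Pi_i)\prod_{l\ne i}\Pi_l$ are mutually orthogonal. So we can fix $i$ with
\[
\sum_\varphi\E\Big(\Big|\prod_{l\ne i}\Pi_l\,f_0^{\otimes r}\Big|^2-|\Pi'f_0^{\otimes r}|^2\Big)\le CA/h .
\]
Put $f_w=\varrho_1^{-1}f(w\otimes\,\cdot\,)$, a functional on $H_i$. Applying \eqref{E:schur} in the factors of $H_l$, $l\ne i$, turns these estimates into
\[
c/A\le\sum_\varphi\E|f_w|^p\le CA,\qquad\sum_\varphi\E\big(|f_w|^p-|\Pi_if_w^{\otimes r}|^2\big)\le CA/h .
\]
Choose $a=a(\varphi,w)\in\cA^{Nt}$ to maximize $|f_w(v_a)|$, and put $J=f_w(v_a)$. Since $dNt/m\to0$, Proposition~\ref{P:HM} gives
\[
|f_w|^p\le2^p|J|^p+c_0^{-1}\big(|f_w|^p-|\Pi_if_w^{\otimes r}|^2\big).
\]
We take $h=\lceil CA^2\rceil$ with $C$ large enough. Then
\begin{equation}\label{E:J}
\|J\|_*\ge cA^{-1/p}.
\end{equation}

For scalar $z\in L_p(\Gamma)$ and $\xi\in\{\pm1\}^\cN$ define
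\[
L_\xi(z)=\varrho_1^{-1}b\,\varphi\big(S(z\otimes\iota^*(w\otimes m_\xi(a)))\big).
\]
Insert \eqref{E:cert} and apply H\"older's inequality in $\theta^i$, with $\varphi$ and $w$ fixed. Lemma~\ref{L:iota}(c) then gives
\begin{equation}\label{E:L1}
\|L_\xi(z)\|_*\le4K'\|z\|_p .
\end{equation}

Let $\lambda\notin\Lambda$. Then $bS(\chi_\lambda\otimes\iota^*x)=(0,|\Gamma|^{-1/p}R_\lambda\iota\iota^*x)$. The same use of \eqref{E:cert}, together with Lemma~\ref{L:iota}(c), \eqref{E:profile} and the bound $\Psi\le A\|\cdot\|^p$, shows that $|\Gamma|^{1/p}L_\xi(\chi_\lambda)$ is within $o(1)$ of $(\xi^\lambda+h-1)f_w(m_\xi(a))$ in $\|\cdot\|_*$. By \eqref{E:Delta} we may replace $f_w(m_\xi(a))$ by $J$. As $B_\lambda\ne\emptyset$, we obtain
\begin{equation}\label{E:L2}
\big\|\E_\xi[\xi^\lambda L_\xi(\chi_\lambda)]-|\Gamma|^{-1/p}J\big\|_*=o(1)\qquad(\lambda\notin\Lambda).
\end{equation}

Now let $\lambda\in\Lambda$, and consider the functional $f'=b\varphi(S(\chi_\lambda\otimes\,\cdot\,))$ on $\C^\ell$. We have
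\[
\sum_\varphi|f'|^p\le\sum_\varphi\E|f'(\bg)|^p\le C(K'\sqrt\ell)^p .
\]
Moreover $\E_\xi[\xi^\lambda L_\xi(\chi_\lambda)]=\varrho_1^{-1}f'(\iota^*(w\otimes\Delta_\lambda(a)))$. By Lemma~\ref{L:iota}(d) and the choice of $\ell$,
\begin{equation}\label{E:L3}
\big\|\E_\xi[\xi^\lambda L_\xi(\chi_\lambda)]\big\|_*\le C_3K'/b_0\qquad(\lambda\in\Lambda).
\end{equation}
We require $b_0\ge C_3|\Lambda|$.

By \eqref{E:sidon} and H\"older's inequality, $\|\sum_{\lambda\in\Lambda}\chi_\lambda\|_q\ge\frac12|\Lambda|^{1/2}$. So there is $z$ with $\|z\|_p=1$ and $\sum_{\lambda\in\Lambda}\hat z(\lambda)\ge\frac12|\Lambda|^{1/2}$. Since $|z(0)|\le|\Gamma|^{1/p}$,
\[
|\Gamma|^{-1/p}\Big|\sum_{\lambda\notin\Lambda}\hat z(\lambda)\Big|\ge\frac K2-1\ge\frac K4 .
\]
By \eqref{E:char}, $z_\xi=\sum_\lambda\hat z(\lambda)\xi^\lambda\chi_\lambda$ is a translate of $\pm z$. Apply \eqref{E:L1}--\eqref{E:L3} to
\[
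\E_\xi L_\xi(z_\xi)=\sum_\lambda\hat z(\lambda)\E_\xi[\xi^\lambda L_\xi(\chi_\lambda)] .
\]
This yields $\frac K4\|J\|_*\le5K'+o(1)$, uniformly in $\Psi$. By \eqref{E:J}, $K'\ge cKA^{-1/p}$ for large $d$. Since $1/b=\delta/(Ch)$ and $h$ depends only on $p$ and $A$, d) follows.
\end{proof}

\section{Quotients of $\ell_p(\ell_2)$}\label{S:4}

Two more lemmas are needed before the construction can be iterated. The first replaces $Q_1$ by an almost metric quotient map.

\begin{lem}\label{L:Z}
Let $k\ge1$ be an integer, and let $\delta_1>0$ be small enough in terms of $p$ and $K$. There are a finite $\ell_p$-sum $Z$ of Hilbert spaces and an operator $\vartheta:Z\to L_p(\Gamma)$ such that $Q=Q_1\vartheta$ has the following properties, with coefficients.
\begin{enumerate}
\item[a)] $|Qz|^p+\delta_1^p\|\vartheta z\|^p\le\|z\|^p$ for all $z$.
\item[b)] Every $v$ equals $Qz$ for some $z$ with $\|z\|^p\le\big(1+C\delta_1^p(K^p/k+k^r)\big)|v|^p$.
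\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_0=L_p(\Gamma^k;\ell_2^k)$. Define $\vartheta_0:Z_0\to L_p(\Gamma)$ by
\[
\vartheta_0z(\gamma)=k^{-1/2}\sum_{i\le k}\E[z_i\mid\gamma_i=\gamma],
\]
so that $\|\vartheta_0\|\le\sqrt k$. The adjoint of $Q_0=Q_1\vartheta_0$ is $v\mapsto k^{-1/2}(\check v(\gamma_i))_{i\le k}$. By \eqref{E:sidon}, $|Q_0^*v|^2$ has mean $|v|^2$ and variance at most $2|v|^4/k$. H\"older's inequality gives
\[
(1+2/k)^{-1/2}|v|\le\|Q_0^*v\|_q\le|v| .
\]
So $\|Q_0\|\le1$, and every $v$ has a preimage $z_0$ with $\|z_0\|^p\le(1+C/k)|v|^p$.

For $s\in(0,1/2]$ and $s'>0$ let $Z=V\oplus Z_0$, with
\begin{gather*}
\|(v_0,z_0)\|^p=(1-s)|v_0|^p+(s+s')\|z_0\|^p,\\
\vartheta(v_0,z_0)=\vartheta_0z_0+(1-s)(v_0-Q_0z_0)^\vee .
\end{gather*}
Then $Q(v_0,z_0)=(1-s)v_0+sQ_0z_0$. Clarkson's inequality, and the concavity in $s$ of the left side below, give
\[
(1-s)|v_0|^p+s|Q_0z_0|^p-|Q(v_0,z_0)|^p\ge cs|v_0-Q_0z_0|^p .
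\]
By \eqref{E:sidon}, $\|\vartheta(v_0,z_0)\|^p\le Ck^r\|z_0\|^p+CK^p|v_0-Q_0z_0|^p$. Thus a) holds with $s=C(\delta_1K)^p$ and $s'=C\delta_1^pk^r$. For b) take $v_0=v$ and the preimage $z_0$ found above.
\end{proof}

\begin{lem}\label{L:sum}
There is $C_*\ge1$, depending only on $p$, such that for every $\vp>0$ the following holds when $\sum_i\vp_{d_i}$ is small enough. Let $x_i\in E_{d_i}\otimes\cK_i$. Let $x=\bigoplus_ix_i$, where the $x_i$ are independent and take values in orthogonal spaces, and put $a=(\sum|\pi x_i|^2)^{1/2}$. Then
\[
a^p\le(1+\vp)\|x\|^p,\qquad\|x\|^p\le(1+\vp)\Big(a^p+C_*\sum_i\|D(x_i)\|_p^p\Big).
\]
\end{lem}

\begin{proof}
Put $D=(\sum D(x_i)^2)^{1/2}$ and $\vp'=\sum\vp_{d_i}$. Then $||x(\cdot)|-a|\le D$ and $\|D\|_2\le\vp'\|x\|$. Hence $a\le(1+\vp')\|x\|$. By (R),
\[
\|x\|^p\le a^p+Ca^{p-1}\|D\|_2+C\E D^p\le a^p+C\vp'\|x\|^p+C\sum_i\|D(x_i)\|_p^p .\qedhere
\]
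\end{proof}

Fix $A\ge1$. Choose $k$ large in terms of $A$ and $c_A$, and then $\Lambda$ with $K\ge4$ and $K^p\ge k^{r+1}$. Apply Theorem~\ref{T:block} with $\delta_0$ small, and Lemma~\ref{L:Z} with $\delta_1^p=2^pC_*\delta^p$. We obtain a number $\vp=C(\delta K)^p/k\le1/2$ such that the factor in Lemma~\ref{L:Z}(b) is at most $1+\vp$, and
\begin{equation}\label{E:eps}
2C_*(3\delta)^p\le\vp,\qquad3^{-p}c_A(K\delta)^p\ge A\vp .
\end{equation}

\begin{lem}\label{L:random}
For large $d$ there is a random vector $e_d\in E_d$ with $|\pi e_d|=1$ and $\|e_d\|^p\le1+\vp$ such that $\E\Psi(e_d)\ge A\vp$ for every $A$-form $\Psi$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the compact set of all $x\in E_d$ with $|\pi x|=1$ and $\|x\|^p\le1+\vp$. Given $z$ with $\|z\|\le1$, choose $z'$ with $\|z'\|=|Q_1z'|=2$, using a single character in $\Lambda$. Then $\|z\pm z'\|\le3$ and $1\le|Q_1(z\pm z')|\le3$. By Lemma~\ref{L:sum}, Theorem~\ref{T:block}(b) and \eqref{E:eps}, the vectors $S(z\pm z')/|Q_1(z\pm z')|$ belong to $\mathcal G$ for large $d$. Hence $\Psi(Sz)\le3^p\max_{\mathcal G}\Psi$. So $\max_{\mathcal G}\Psi\ge A\vp$ for every $A$-form, by Theorem~\ref{T:block}(d) and \eqref{E:eps}.

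The functions $|\varphi|^p$ lie in a finite-dimensional space of polynomials. By Carath\'eodory's theorem the convex cone they generate is closed. Thus the $A$-forms form a compact convex set, and the minimax theorem gives a probability measure on $\mathcal G$ as required.
\end{proof}

\begin{defin}
Let $L=\lfloor1/\vp\rfloor$, and consider the tree of all sequences of natural numbers of length at most $L$. Assign distinct large values of $d$ to the nodes $\beta\ne\emptyset$, so that $\sum\vp_d\le1/8$ and Lemma~\ref{L:sum} applies with our $\vp$. We index the associated objects by $\beta$, and work on the product of all the $\Omega_\beta$. Let $\cL_\alpha$ be the tensor product of the spaces $L_p(\Omega_\beta;\cH_\beta)$ over the nonempty initial segments $\beta$ of $\alpha$. Define $X_\alpha\subset\cL_\alpha$ by $X_\emptyset=\C$ and
\[
X_\beta=X_\alpha\otimes E_\beta+\cL_\alpha\otimes G_\beta\qquad(\beta\text{ an immediate successor of }\alpha).
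\]
Let $X^{(l)}$ be the closed span of the spaces $X_\alpha$ with $\alpha$ of length $l$, where different nodes take their values in orthogonal Hilbert spaces.
\end{defin}

Thus $X^{(l)}$ is a subspace of $L_p(\ell_2)$, and the $X_\alpha$ form a $1$-unconditional finite-dimensional decomposition of it.

\begin{prop}\label{P:quot}
$X^{(L)}$ is $C$-isomorphic to a quotient of $\ell_p(\ell_2)$.
\end{prop}

\begin{proof}
For each $\alpha$, identify $\ell_2$ with the Hilbert sum of the spaces $\C^{\ell_\beta}$ over the immediate successors $\beta$ of $\alpha$. The operators of Theorem~\ref{T:block} combine to give
\[
\pi:X^{(l+1)}\to X^{(l)}\otimes V\otimes\ell_2,\qquad S:L_p(\Gamma;X^{(l)}\otimes\ell_2)\to X^{(l+1)},\qquad\pi S=Q_1 .
\]
Fix the variables belonging to nodes of length at most $l$, apply Lemma~\ref{L:sum} and Theorem~\ref{T:block}(b), and integrate. For $g=\bigoplus g_\beta$ with $g_\beta\in\cL_\alpha\otimes G_\beta$ we obtain, with coefficients,
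\begin{gather}
\|\pi x\|^p\le(1+\vp)\|x\|^p,\label{E:T1}\\
\|Sz+g\|^p\le(1+\vp)\Big(\|Q_1z\|^p+\delta_1^p\|z\|^p+C\sum_\beta\|g_\beta\|^p\Big).\label{E:T2}
\end{gather}
These inequalities are first obtained for finite sums, and extend by continuity.

We construct countable $\ell_p$-sums $Z_l$ of separable Hilbert spaces and operators $U_l:Z_l\to X^{(l)}$ with the following two properties, both with coefficients. First, $\|U_l\|^p\le(1+\vp)^l$. Second, every $x$ has a preimage $w$ with $\|w\|^p\le M_l\|x\|^p$. Here $M_0$ is a large constant depending only on $p$, and $M_{l+1}=(1+C\vp)M_l$. Since $L\vp\le1$, this will prove the proposition. The case $l=0$ is trivial.

Suppose $U_l$ has been defined. The space $Z_l\otimes Z\otimes\ell_2$, normed by taking the $\ell_p$-sum over both families of coordinates, is an $\ell_p$-sum of Hilbert spaces. Applying Theorem~\ref{T:block}(c) pointwise gives an $\ell_p$-sum $Z'$ of Hilbert spaces and an operator $\Theta$ from $Z'$ onto the $\ell_p$-sum of the spaces $\cL_\alpha\otimes G_\beta$. Put
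\[
Z_{l+1}=(Z_l\otimes Z\otimes\ell_2)\oplus_pZ',\qquad U_{l+1}(w,w')=S(U_l\otimes\vartheta)w+c\,\Theta w' .
\]
If $c$ is small, \eqref{E:T2} and Lemma~\ref{L:Z}(a) give $\|U_{l+1}\|^p\le(1+\vp)^{l+1}$.

Let $x\in X^{(l+1)}$, with coefficients. By the induction hypothesis, $\pi x=U_lw_0$ for some $w_0$ with $\|w_0\|^p\le M_l\|\pi x\|^p$. Apply Lemma~\ref{L:Z} to each coordinate of $w_0$. This gives $w$ with
\[
Qw=w_0,\qquad\|w\|^p\le(1+\vp)\|w_0\|^p,\qquad\delta_1^p\|\vartheta w\|^p\le\vp\|w_0\|^p .
\]
The vector $x'=U_{l+1}(w,0)$ satisfies $\pi x'=\pi x$. By \eqref{E:T1} and \eqref{E:T2},
\[
\|x'\|^p\le\|\pi x\|^p+C\vp M_l\|x\|^p,\qquad\|x+x'\|^p\ge2^p(1+\vp)^{-1}\|\pi x\|^p .
\]
The components of $g=x-x'$ lie in the spaces $\cL_\alpha\otimes G_\beta$. By Clarkson's inequality,
\begin{align*}
\sum_\beta\|g_\beta\|^p\le\|g\|^p&\le2^{p-1}\big(\|x\|^p+\|x'\|^p\big)-\|x+x'\|^p\\
&\le2^{p-1}\big(\|x\|^p-\|\pi x\|^p\big)+C\vp M_l\|x\|^p .
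\end{align*}
So $x$ has a preimage $(w,w')$ whose norm has $p$-th power at most
\[
M_l\|\pi x\|^p+C'\big(\|x\|^p-\|\pi x\|^p\big)+C\vp M_l\|x\|^p,
\]
where $C'$ depends only on $p$. Take $M_0\ge C'$. By \eqref{E:T1} this expression is at most $(1+C\vp)M_l\|x\|^p$.
\end{proof}

\begin{prop}\label{P:nonemb}
There is $c>0$ such that, for all large $A$, every embedding of $X^{(L)}$ into $\ell_p(\ell_2)$ has distortion at least $cA^{1/p}$.
\end{prop}

\begin{proof}
Let $T=(T_j)_{j\ge1}$ satisfy $\|x\|\le\|Tx\|\le B\|x\|$, and assume that $A\ge CB^p$ for a large $C$. Take independent random vectors $e_\beta$ as in Lemma~\ref{L:random}. For a leaf $\beta$ extending $\alpha$, let $e_{\alpha,\beta}$ be the tensor product of these vectors along the path from $\alpha$ to $\beta$, with $\alpha$ excluded. Let $e^\alpha$ be the product along the path from the root to $\alpha$. The $L_p$- and $L_2$-norms are multiplicative on such products. So the $p$-th powers of their $L_p$-norms are at most $3$. By Theorem~\ref{T:block}(a) their $L_2$-norms are at least $1/2$.

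Let $\alpha$ have length $l$, and let $y\in X_\alpha$. Using a free ultrafilter, define
\[
\Phi_{\alpha,j}(y)=\lim_{n_{l+1}}\cdots\lim_{n_L}\E|T_j(y\otimes e_{\alpha,\beta})|^p,\qquad\beta=(\alpha,n_{l+1},\dots,n_L),
\]
and put $\Phi_\alpha=\sum_j\Phi_{\alpha,j}$. The limits are uniform on bounded sets, because they are limits of polynomials of fixed degree on a finite-dimensional space. We claim that
\begin{equation}\label{E:Phi}
c\|y\|^p\le\Phi_\alpha(y)\le3B^p\|y\|^p .
\end{equation}
Only the lower bound for $l<L$ needs proof. Choose leaves $\beta_s$ with distinct $n_{l+1}$ such that $\mu_s(j)=\E|T_j(y\otimes e_{\alpha,\beta_s})|^p$ converges to $\Phi_{\alpha,j}(y)$ for every $j$. The sequences $\mu_s^{1/r}$ converge weakly in $\ell_r$. By the Banach--Saks property we may assume that their Ces\`aro means converge in norm. Jensen's inequality, followed by the Khintchine--Kahane and Minkowski inequalities, gives
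\[
2^{-p}n^r\|y\|^p\le\E\Big\|\sum_{s\le n}\pm y\otimes e_{\alpha,\beta_s}\Big\|^p\le C\Big\|\sum_{s\le n}\mu_s^{1/r}\Big\|_{\ell_r}^r .
\]
Dividing by $n^r$ and letting $n\to\infty$ proves \eqref{E:Phi}.

Next, if $(x_s)$ is bounded in $X^{(L)}$ and $\|x_s\|_2\to0$, then $T_jx_s\to0$ for each $j$. Indeed, by the argument of Kadec and Pe\l czy\'nski \cite{KP}, every subsequence has a further subsequence which is a small perturbation of a disjointly supported one. Along it,
\[
\sum_{s\le n}|T_jx_s|^2=\E\Big|\sum_{s\le n}\pm T_jx_s\Big|^2=O(n^{2/p}).
\]

Put $m_\alpha=\E\Phi_\alpha(e^\alpha)$. We show that every node $\alpha$ which is not a leaf has an immediate successor $\beta$ with $m_\beta\ge m_\alpha+A\vp/2$. Choose $j_0$ so that $\sum_{j\le j_0}\E\Phi_{\alpha,j}(e^\alpha)>m_\alpha-A\vp/2$. For $\beta=(\alpha,n)$ with $n$ in a member of the ultrafilter, we also have
\[
\sum_{j\le j_0}\E\Phi_{\beta,j}(e^\beta)>m_\alpha-A\vp/2 .
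\]
Consider
\[
\Psi(x)=\sum_{j>j_0}\E\Phi_{\beta,j}(e^\alpha\otimes x)\qquad(x\in E_\beta).
\]
This function belongs to the closed cone generated by the functions $|\varphi|^p$. By \eqref{E:Phi}, $\Psi(x)\le9B^p\|x\|^p$.

For $g\in G_\beta$, Theorem~\ref{T:block}(a) gives $\|g\|_2\le\vp_\beta\|g\|$. By the preceding paragraph, the terms with $j\le j_0$ tend to zero uniformly on the unit ball of $G_\beta$ as $n\to\infty$. Hence \eqref{E:Phi} gives $\Psi(g)\ge c\|g\|^p$ for large $n$. So $\Psi$ is an $A$-form, and $\E\Psi(e_\beta)\ge A\vp$. Thus $m_\beta\ge m_\alpha+A\vp/2$.

After $L$ steps we reach a leaf $\beta$ with $A/4\le LA\vp/2\le m_\beta\le3B^p$. This contradicts $A\ge CB^p$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
Let $p\ge8$ be an even integer. Over both the real and the complex scalars, there is a subspace $X$ of $L_p$ with an unconditional finite-dimensional decomposition such that
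\begin{enumerate}
\item[a)] $X$ is isomorphic to a quotient of $\ell_p(\ell_2)$, and
\item[b)] $X$ does not embed isomorphically into $\ell_p(\ell_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the $\ell_p$-sum of the spaces $X^{(L)}$ constructed for $A=1,2,\dots$. It is a subspace of $L_p(\ell_2)$, which embeds into $L_p$ by means of Gaussian variables. It inherits an unconditional finite-dimensional decomposition from its summands. Propositions~\ref{P:quot} and~\ref{P:nonemb} give a) and b) in the complex case.

For the real case regard $X$ as a real space. It still embeds into $L_p$, and it is still a quotient of $\ell_p(\ell_2)$. If $T$ were a real-linear embedding into real $\ell_p(\ell_2)$, then $x\mapsto Tx-iT(ix)$ would be a complex-linear embedding into complex $\ell_p(\ell_2)$.
\end{proof}

Passing to the dual space gives the following.

\begin{cor}
Let $q$ be conjugate to an even integer $p\ge8$. There is a subspace of $\ell_q(\ell_2)$ which is isomorphic to a quotient of $L_q$, but not to a quotient of $\ell_q(\ell_2)$.
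\end{cor}

\begin{remark}
Evenness of $p$ enters through the product maps and through \eqref{E:schur}. The restriction $p\ge8$ ensures that the Hermite components with $j>d$ carry a fixed proportion of the norm of $y$. We do not know whether Theorem~\ref{T:main} holds for every $p>2$.
\end{remark}

\end{document}
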